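\documentclass[11pt,leqno]{amsart}

\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Du Bois Vanishing for Isolated $F$-pure Fourfold Singularities}
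\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Assuming principalization of ideals on smooth fourfolds, we prove that normal isolated $F$-pure fourfold singularities are Du Bois in every characteristic $p>0$. The same holds for isolated Cohen--Macaulay log canonical fourfold singularities. The proof has two parts, both valid in all dimensions. First, and without principalization, a log resolution of an isolated $F$-injective singularity of dimension at least three satisfies $R^1\pi_*\cO_Y(-E)=0$ and $\dim R^2\pi_*\cO_Y(-E)\le\dim R^3\pi_*\cO_Y(-E)$. Second, an extension theorem from non-reduced divisors gives the vanishing in the top degree for log canonical pairs. An $\alpha_2$-quotient shows that log canonicity alone does not suffice in dimension four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Du Bois singularities form a large class on which the structure sheaf still behaves as Hodge theory predicts. For a normal isolated singularity $x\in X$ the condition is a vanishing statement. Let $\pi\colon Y\to X$ be a log resolution with reduced exceptional divisor $E$. By \cite[3.6]{Ste83}, a complex singularity of this kind is Du Bois exactly when
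\begin{equation}\label{eq:DB}
 R^i\pi_*\cO_Y(-E)=0\qquad\text{for all } i>0 .
\end{equation}
Over $\mathbb C$, this holds for log canonical singularities \cite{KK10} and for singularities of dense $F$-injective type \cite{Sch09}.

In characteristic $p$ we take \eqref{eq:DB} as the definition; compare \cite[Definition~3.3]{KW24}. Since $F$-pure singularities are the Frobenius analogue of log canonical ones, one asks whether they are Du Bois in their own characteristic. Kawakami and Witaszek showed that isolated $F$-injective singularities are \emph{pseudo}-Du Bois, which is an injectivity condition on local cohomology \cite[Proposition~3.6]{KW24}. In characteristic zero that condition implies \eqref{eq:DB}, but the implication rests on Grauert--Riemenschneider vanishing. The latter fails even for an $F$-pure terminal singularity; see \cite{Tot19} and \cite[Proposition~3.5]{Kaw26}.

For threefolds, the minimal model program often replaces the missing vanishing theorems. When $p>5$, klt threefolds are rational \cite{ABL22,BK23}, and normal $F$-pure threefolds satisfy Grauert--Riemenschneider vanishing \cite[Theorem~A]{Kaw26}. These proofs ultimately rely on vanishing for log del Pezzo surfaces, so they are tied to dimension three and exclude small primes.

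We treat dimension four, for all primes. We write $(\mathrm P_d)$ for principalization of ideals on smooth $d$-folds, stated precisely in \S\ref{subsec:conventions}. It is a standard part of the resolution conjecture.

\begin{theorem}\label{thm:main}
Let $x\in X$ be a normal isolated fourfold singularity over an algebraically closed field of characteristic $p>0$, and assume $(\mathrm P_4)$. Let $X$ be either
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $F$-pure, or
\item Cohen--Macaulay or $F$-injective, with $(X,\Delta)$ log canonical for some $\Delta$.
\end{enumerate}
Then every log resolution $\pi\colon Y\to X$ of the singularity satisfies $R^i\pi_*\cO_Y(-E)=0$ for all $i>0$.
\end{theorem}

\begin{corollary}\label{cor:fibre}
For $X$ as in Theorem~\ref{thm:main} and $i>0$, restriction to $E$ is an isomorphism
\[
 (R^i\pi_*\cO_Y)_x\simeq H^i(E,\cO_E).
\]
In particular, the maximal ideal kills $R^i\pi_*\cO_Y$, and $H^i(E,\cO_E)$ depends only on the singularity.
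\end{corollary}

The new difficulty in dimension four is the middle degree $i=2$. We control it by the following inequality, which needs neither $(\mathrm P_d)$ nor log canonicity.

\begin{theorem}\label{thm:low}
Let $x\in X$ be a normal isolated singularity of dimension $d\ge3$, with a log resolution $\pi\colon Y\to X$. If Frobenius is injective on $H^2_x(X,\cO_X)$ and $H^3_x(X,\cO_X)$, then
\[
 R^1\pi_*\cO_Y(-E)=0
 \quad\text{and}\quad
 \dim_k R^2\pi_*\cO_Y(-E)\le\dim_k R^3\pi_*\cO_Y(-E).
\]
\end{theorem}

If the inequality failed, the second cohomology of the length $n$ Witt vectors of $\cO_Y(-E)$ would grow linearly with $n$. Serre's map from Witt vectors to one-forms \cite{Ser58} bounds it independently of $n$. The same map is used by van der Geer and Katsura to measure the height of a K3 surface \cite{vdGK00}.

The top degree is handled by the next theorem.

\begin{theorem}[{cf.\ \cite[Theorem~3.7]{Kaw26}}]\label{thm:top}
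Let $(X,\Delta)$ be a log canonical pair of dimension $d\ge2$, and assume $(\mathrm P_d)$. Let $\pi\colon Y\to X$ be projective and birational, with $Y$ smooth, and let $E$ be the sum of the exceptional prime divisors. If $B$ is a reduced SNC divisor with $E\le B\le E+\pi_*^{-1}\lfloor\Delta\rfloor$, then
\[
 R^{d-1}\pi_*\cO_Y(-B)=0 .
\]
\end{theorem}

The statement for $B=E$ is due to Kawakami \cite[Theorem~3.7]{Kaw26}, who does not assume $(\mathrm P_d)$. His argument follows that of Baudin, Kawakami and R\"osler for klt singularities \cite[Theorem~3.2]{BKR25}. We could not justify one step in it, for the reason explained in Remark~\ref{rem:negativity}, so we give a different proof. It adapts Siu's inductive extension of pluricanonical forms \cite{Siu98,Pau07} to a non-reduced divisor. Sections are lifted by the trace of Frobenius, as in \cite{Sch14}.

This proof is the only place where $(\mathrm P_d)$ enters, and it is applied to a single ideal. Thus \cite[Theorem~3.7]{Kaw26}, as stated there, would remove $(\mathrm P_4)$ from Theorem~\ref{thm:main}. We do not settle the question for non-isolated singularities or in dimension at least five.

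Finally, some hypothesis beyond log canonicity is necessary.

\begin{theorem}\label{thm:example}
In characteristic $2$, there is a normal isolated log canonical fourfold singularity with $K_X\sim0$ such that $R^1\pi_*\cO_Y(-E)\ne0$ on every log resolution.
\end{theorem}

\section{Preliminaries}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and varieties are integral and quasi-projective over $k$.

\subsection{Conventions and resolutions}\label{subsec:conventions}
Our terminology for pairs follows \cite{Kol13}. In particular, the boundary $\Delta$ of a log canonical pair is effective and $K_X+\Delta$ is $\Q$-Cartier.

For a normal isolated singularity $x\in X$, we shrink $X$ so that it is affine and $U=X\setminus\{x\}$ is smooth. A \emph{log resolution} of the singularity is a projective morphism $\pi\colon Y\to X$ from a smooth variety, which is an isomorphism over $U$, such that $E=\pi^{-1}(x)_{\red}$ is an SNC divisor.

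We consider the following statement.
\begin{enumerate}[leftmargin=3.2em]
\item[$(\mathrm P_d)$] Let $Y$ be a smooth variety of dimension $d$, let $B$ be an SNC divisor, and let $\fb\subseteq\cO_Y$ be a nonzero ideal. Then there is a projective birational morphism $\mu\colon Y_1\to Y$ such that $Y_1$ is smooth, $\fb\cO_{Y_1}$ is invertible, and $\mu^{-1}(B)\cup\Exc(\mu)$ is an SNC divisor.
\end{enumerate}
It is known for $d\le 3$ \cite{CP08}. Its monomial case is known in every dimension \cite{Gow05}: if $D$ and $P$ are effective divisors supported on an SNC divisor, then $\cO(-D)+\cO(-P)$ becomes invertible after finitely many blow-ups of intersections of two boundary components. For these blow-ups, $K+B$ pulls back to $K+B$, where the boundary upstairs is the reduced total transform.

\subsection{Main tools}
Let $\pi\colon Y\to X$ be projective, with $Y$ smooth of dimension $d$. Let $x\in X$ be a closed point and let $\cE$ be locally free on $Y$. Grothendieck duality and local duality show that
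\begin{equation}\label{eq:duality}
 H^i_{\pi^{-1}(x)}(Y,\cE)
 \quad\text{is the Matlis dual of}\quad
 R^{d-i}\pi_*(\cE^\vee\otimes\omega_Y)_x .
\end{equation}

\begin{theorem}[{\cite{Fuj83}, \cite[Theorem~1.5]{Kee03}}]\label{thm:fujita}
Let $T$ be a projective $k$-scheme, $\cK$ a coherent sheaf and $A$ an ample line bundle. For $m\gg0$ and all nef line bundles $N$, we have $H^i(T,\cK\otimes A^m\otimes N)=0$ for $i>0$, and $A^m\otimes N$ is very ample.
\end{theorem}
The last assertion follows from the vanishing for $\cO_T$ by Castelnuovo--Mumford regularity.

Serre vanishing has the following version for divisors with a base locus.

\begin{lemma}\label{lem:serre}
Let $Y$ be a variety, projective over an affine variety. Let $A,L,N$ be Cartier divisors, with $A$ ample and $H^0(Y,\cO_Y(L-A))\neq0$. If $\fz$ is the base ideal of $|L-A|$, then
\[
 H^i\bigl(Y,\fz^a\otimes\cO_Y(N+aL)\bigr)=0
 \qquad\text{for } i>0 \text{ and } a\gg0 .
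\]
\end{lemma}
\begin{proof}
Let $\sigma\colon Y'\to Y$ be the blow-up of $\fz$, and write $\fz\cO_{Y'}=\cO_{Y'}(-Z)$. Finitely many sections of $L-A$ embed $Y'$ in $Y\times\mathbb P^r$, and the hyperplane class restricts to $\sigma^*(L-A)-Z$. Hence $\sigma^*L-Z$ is ample. For $a\gg0$ we have $R\sigma_*\cO_{Y'}(-aZ)=\fz^a$. Now apply Serre vanishing on $Y'$.
\end{proof}

We write $F$ for the endomorphism of $W_n\cO_Y$ that raises each entry to the $p$-th power.

\begin{proposition}[{\cite[\S7]{Ser58}, \cite[0.2.2 and I.3.11]{Ill79}}]\label{prop:serre-map}
Let $Y$ be smooth. The map
\[
 s_n\colon W_n\cO_Y\longrightarrow\Omega^1_Y,\qquad
 (a_0,\dots,a_{n-1})\longmapsto\sum_{i=0}^{n-1}a_i^{\,p^{n-1-i}-1}\,da_i ,
\]
is additive and $W(k)$-semilinear, with kernel $FW_n\cO_Y$. Its image $B_n\Omega^1_Y$ is an $\cO_Y$-submodule of $F^n_*\Omega^1_Y$ with locally free quotient.
\end{proposition}

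\section{Du Bois vanishing}

\subsection{Degrees one and two}\label{subsec:low}
Let $x\in X$ be a normal isolated singularity of dimension $d\ge3$, and let $\pi\colon Y\to X$ be a log resolution. We identify $U$ with $Y\setminus E$ and put
\[
 I:=\cO_Y(-E),\qquad
 \widetilde\Omega:=\Omega^1_Y(\log E)(-E)
 =\ker\Bigl(\Omega^1_Y\to\bigoplus_i\Omega^1_{E_i}\Bigr),
\]
where the $E_i$ are the components of $E$. For an ideal $J$, let $W_nJ$ be the sheaf of Witt vectors with entries in $J$. There are exact sequences, compatible with $F$,
\begin{equation}\label{eq:witt}
 0\longrightarrow W_nJ\xrightarrow{\ V\ }W_{n+1}J\longrightarrow J\longrightarrow0 .
\end{equation}
Set
\[
 M^i_n:=H^i(Y,W_nI),\qquad \cB_n:=W_nI/FW_nI .
\]
For $i>0$ the sheaf $R^i\pi_*I$ is supported at $x$, so $M^i_n$ is a $W(k)$-module of finite length. We denote length by $\ell$. Since $k$ is perfect, length is additive in exact sequences of semilinear maps.

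\begin{lemma}[{cf.\ \cite[Theorem~2.4]{BBE07}}]\label{lem:nilpotent}
There is an $e>0$ such that $F^e=0$ on $M^i_n$ for all $i>0$ and all $n$.
\end{lemma}
\begin{proof}
Let $A$ be ample on $Y$ and let $\fz$ be the base ideal of $|-A|$. Since $X$ is affine and $\pi$ is an isomorphism over $U$, the zero set of $\fz$ lies in $E$. By Lemma~\ref{lem:serre} with $L=0$ and $N=-E$, the ideal $J=\fz^aI$ has no higher cohomology for some $a$. By \eqref{eq:witt}, neither does any $W_nJ$.

The zero set of $J$ is $E$, so $I^{p^e}\subseteq J$ for some $e>0$. Then $F^e\colon W_nI\to W_nI$ factors through $W_nJ$ for every $n$.
\end{proof}

\begin{lemma}\label{lem:saturated}
The map $s_n$ identifies $\cB_n$ with $B_n\Omega^1_Y\cap\widetilde\Omega$. In particular, $\widetilde\Omega/\cB_n$ has no nonzero sections supported on $E$.
\end{lemma}
\begin{proof}
Since $I$ is radical, $W_nI\cap FW_n\cO_Y=FW_nI$. So $s_n$ is injective on $\cB_n$. It commutes with restriction to $E_i$, and therefore maps $\cB_n$ into $\widetilde\Omega$.

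Conversely, let $a$ be a germ of $W_n\cO_Y$ with $s_n(a)\in\widetilde\Omega$. By Proposition~\ref{prop:serre-map} on $E_i$, each entry of $a$ restricts to a $p$-th power on each $E_i$. The $p$-th roots agree on the reduced schemes $E_i\cap E_j$. As $E$ is SNC, they glue to a function on $E$. Lifting these functions gives a germ $b$ of $W_n\cO_Y$ with $a-Fb\in W_nI$. Thus $s_n(a)=s_n(a-Fb)$ comes from $\cB_n$.

It follows that $\widetilde\Omega/\cB_n$ embeds in the locally free sheaf $F^n_*\Omega^1_Y/B_n\Omega^1_Y$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $F$ is injective on $H^2_x(X,\cO_X)$ and $H^3_x(X,\cO_X)$, then $\ell(M^2_n)$ is bounded independently of $n$.
\end{lemma}
\begin{proof}
We have $H^i(U,\cO_U)=H^{i+1}_x(X,\cO_X)$ for $i>0$. Since the singularity is isolated and $d\ge3$, the space $H^1(U,\cO_U)$ is finite-dimensional. So $F$ is bijective on $H^1(U,\cO_U)$ and injective on $H^2(U,\cO_U)$. The sequence
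\begin{equation}\label{eq:frob}
 0\longrightarrow W_nI\xrightarrow{\ F\ }W_nI\longrightarrow\cB_n\longrightarrow0
\end{equation}
for $n=1$, restricted to $U$, gives $H^1(U,\cB_1)=0$. The snake lemma applied to \eqref{eq:witt} gives exact sequences $0\to\cB_n\to\cB_{n+1}\to\cB_1\to0$. Hence $H^1(U,\cB_n)=0$ for all $n$.

Together with Lemma~\ref{lem:saturated} and \eqref{eq:frob}, this yields
\[
 H^1_E(Y,\widetilde\Omega)\hookleftarrow H^1_E(Y,\cB_n)
 \twoheadrightarrow H^1(Y,\cB_n)
 \twoheadrightarrow\ker\bigl(F\colon M^2_n\to M^2_n\bigr).
\]
By \eqref{eq:duality}, the group on the left has finite dimension $c$, which does not depend on $n$. So the kernel of $F$ on $M^2_n$ has length at most $c$. Lemma~\ref{lem:nilpotent} now gives $\ell(M^2_n)\le ec$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\beta\in H^0(Y,\cB_1)$, viewed as a one-form. Since $F$ is injective on $H^1(U,\cO_U)$, we have $\beta|_U=df$ for some $f\in H^0(U,\cO_U)=H^0(X,\cO_X)$. After subtracting a constant, $f\in H^0(Y,I)$. The forms $\beta$ and $df$ agree on $U$, hence on $Y$. So $H^0(Y,I)\to H^0(Y,\cB_1)$ is surjective, and $F$ is injective on $M^1_1$ by \eqref{eq:frob}. It is also nilpotent there. Thus $M^1_1=0$.

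Put $h^i=\dim_kM^i_1$. Now \eqref{eq:witt} gives an exact sequence
\[
 0\to M^2_n\to M^2_{n+1}\to M^2_1\xrightarrow{\ \delta_n\ }
 M^3_n\to M^3_{n+1}\to M^3_1 .
\]
If $r_n$ is the length of the image of $\delta_n$, then
\[
 \ell(M^2_{n+1})=\ell(M^2_n)+h^2-r_n,\qquad
 \ell(M^3_{n+1})\le\ell(M^3_n)+h^3-r_n .
\]
By induction, $\ell(M^2_n)-\ell(M^3_n)\ge n(h^2-h^3)$. The left side is bounded above by Lemma~\ref{lem:bounded}. Hence $h^2\le h^3$.
\end{proof}

\subsection{Extension from a non-reduced divisor}
The next result is independent of \S\ref{subsec:low} and does not use $(\mathrm P_d)$.

\begin{proposition}\label{prop:extension}
Let $\pi\colon Y\to X$ be a projective morphism from a smooth variety to an affine variety. Let $B$ be a reduced SNC divisor. Let $D\neq0$ be an effective integral divisor such that $S:=D_{\red}\le B$ and $\pi(S)$ is a closed point. Suppose that
\[
 Q:=K_Y+B+D
\]
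is nef on $S$. Then there is an ample divisor $H$ such that $|H+nQ|$ has no base points on $S$ for any $n\ge0$.
\end{proposition}
\begin{proof}
Put $B^0=B-S$ and $T=S+D$. Then
\[
 Q=K_Y+B^0+T\qquad\text{and}\qquad T\ge2S .
\]
We regard $T$ as a projective scheme. The Frobenius trace $F_*\omega_Y(B^0)\to\omega_Y(B^0)$ is a surjection of locally free sheaves. Let $\cK$ be its kernel.

Fix an ample divisor $A$. By Theorem~\ref{thm:fujita}, we can choose a very ample multiple $H$ of $A$ such that $H+T$ is ample and, for every divisor $N$ that is nef on $S$,
\begin{equation}\label{eq:choice}
 H^1\bigl(T,\cK\otimes\cO_T(H+T+N)\bigr)=0
 \quad\text{and}\quad
 \cO_T(H+N)\text{ is very ample}.
\end{equation}
Call a divisor $L$ \emph{positive along $S$} if $|mL-A|$ has no base points on $S$ for some $m>0$. We show by induction on $n$ that $H+nQ$ is positive along $S$ and has no base points on $S$. This is clear for $n=0$. Assume it for $L=H+nQ$. For $q=p^e$, set
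\[
 \cQ_e:=\omega_Y(B^0+qL+qT)\big/\omega_Y(B^0+qL).
\]
In particular, $\cQ_0=\cO_T(L+Q)$.

\smallskip\noindent\emph{Step 1: the trace $H^0(\cQ_e)\to H^0(\cQ_0)$ is surjective for every $e$.}
Tensor the sequence defining $\cK$ with $\cO_{qT}(qL+qT)$. We get an exact sequence
\[
 0\longrightarrow\cK\otimes\cO_{qT}(qL+qT)\longrightarrow
 F_*\cQ_{e+1}\longrightarrow\cQ_e\longrightarrow0 .
\]
The first term has a filtration with quotients $\cK\otimes\cO_T(qL+jT)$ for $1\le j\le q$. Write $qL+jT=H+T+N$, where
\[
 N=(j-1)(H+T)+(q-j)H+qnQ .
\]
This divisor is nef on $S$. So each quotient has vanishing $H^1$ by \eqref{eq:choice}, and $H^0(\cQ_{e+1})\to H^0(\cQ_e)$ is surjective.

\smallskip\noindent\emph{Step 2: every section of $\cO_T(L+Q)$ extends to $Y$.}
Choose $m$ so that the base ideal $\fz$ of $|mL-A|$ is trivial near $S$. Write $q=am+r$ with $0\le r<m$. Since $\fz$ is trivial near $T$, the sequence
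\[
 0\longrightarrow\fz^a\otimes\omega_Y(B^0+qL)\longrightarrow
 \fz^a\otimes\omega_Y(B^0+qL+qT)\longrightarrow\cQ_e\longrightarrow0
\]
is exact. Apply Lemma~\ref{lem:serre} to $mL$ and the finitely many divisors $K_Y+B^0+rL$. For $e\gg0$, the first term has vanishing $H^1$. So every section of $\cQ_e$ lifts to a global section of $\omega_Y(B^0+qL+qT)$. The $e$-th trace of such a lift is a global section of $\omega_Y(B^0+L+T)=\cO_Y(L+Q)$. The claim now follows from Step~1.

By \eqref{eq:choice}, $\cO_T(L+Q)$ is very ample. In particular, $|L+Q|$ has no base points on $S$.

\smallskip\noindent\emph{Step 3: $L+Q$ is positive along $S$.}
Let $\sigma\colon Y'\to Y$ be the blow-up of the base ideal of $|L+Q|$. It is an isomorphism near $S$. Choose finitely many sections that generate this ideal and span $H^0(T,\cO_T(L+Q))$. They define a projective morphism $\varphi\colon Y'\to\mathbb P^s\times X$ that embeds $T$.

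Because $T\ge2S$, the scheme $T$ has the same tangent space as $Y$ at every closed point of $S$. Hence $\varphi$ is unramified, and so quasi-finite, along $S$. Let $g\colon Y'\to Y''$ be the first map in the Stein factorization of $\varphi$. By Zariski's main theorem, $g$ is an isomorphism over a neighborhood of $g(S)$.

The pullback of $\cO(1)$ to $Y''$ is ample. So $g_*\cO_{Y'}(-\sigma^*A)\otimes\cO(m')$ is globally generated for $m'\gg0$. Its global sections are sections of $\sigma^*(m'(L+Q)-A)$, and they generate this line bundle along $S$. Since $\sigma_*\cO_{Y'}=\cO_Y$, they descend to $Y$. This completes the induction.
\end{proof}

\subsection{The top degree}
By duality, a failure of Theorem~\ref{thm:top} produces the polar part of a top form. The next lemma moves its zeros away from its poles.

\begin{lemma}\label{lem:model}
Assume $(\mathrm P_d)$. Let $Y$ be a smooth $d$-fold and $B$ a reduced SNC divisor. Let $D$ be an effective divisor supported on $B$, and let $\eta$ be a nonzero global section of $\omega_Y(B+D)/\omega_Y(B)$. Then there are a projective birational morphism $\rho\colon Y_2\to Y$ and an integral divisor $D_2\neq 0$ with $0\le D_2\le\rho^*D$ such that
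\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $Y_2$ is smooth and $B_2:=(\rho^{-1}(B)\cup\Exc(\rho))_{\red}$ is an SNC divisor;
\item $\cO_{D_2}(K_{Y_2}+B_2+D_2)\simeq\cO_{D_2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Decrease $D$ until it is the smallest effective divisor for which $\eta$ is a section of $\omega_Y(B+D)/\omega_Y(B)$. Then $D\ne0$. On an open cover of $Y$, represent $\eta$ by rational $d$-forms $\eta_\alpha$. Their differences are sections of $\omega_Y(B)$. So the sheaves $\omega_Y(B)+\cO_Y\eta_\alpha$ glue to a subsheaf
\[
 \cM=\fb\cdot\omega_Y(B+D)
\]
for an ideal $\fb\supseteq\cO_Y(-D)$. By minimality, $\fb$ is trivial at the generic points of $D$.

Let $\mu\colon Y_1\to Y$ be given by $(\mathrm P_d)$, and put $B_1=(\mu^{-1}(B)\cup\Exc(\mu))_{\red}$. The sheaf $\cM_1$ of rational forms on $Y_1$ generated by $\cM$ is invertible and contains $\mu^*\omega_Y(B)$. Thus
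\[
 \cM_1=\mu^*\omega_Y(B)\otimes\cO_{Y_1}(D_1),\qquad
 0\le D_1\le\mu^*D,\qquad \mu_*D_1=D .
\]
At a point of $D_1$, the subsheaf $\mu^*\omega_Y(B)$ does not generate $\cM_1$. So $\eta_\alpha$ does.

Since $(Y,B)$ is log canonical, $K_{Y_1}+B_1=\mu^*(K_Y+B)+P$ with $P$ effective and $\mu$-exceptional. Both $D_1$ and $P$ are supported on $B_1$. Let $\nu\colon Y_2\to Y_1$ be the monomial principalization of $\cO(-D_1)+\cO(-P)$ from \S\ref{subsec:conventions}, and let $\rho=\mu\nu$. Then $K_{Y_2}+B_2=\nu^*(K_{Y_1}+B_1)$ and
\[
 \nu^*(D_1-P)=D_2-P_2,
\]
where $D_2$ and $P_2$ are effective with disjoint supports, and $D_2\le\nu^*D_1$. We have $\rho_*D_2=D$, so $D_2\ne0$.

Now $\nu^*\cM_1=\omega_{Y_2}(B_2+D_2-P_2)$. Hence the $\eta_\alpha$ generate $\omega_{Y_2}(B_2+D_2)$ at the points of $D_2$. Their differences lie in $\rho^*\omega_Y(B)\subseteq\omega_{Y_2}(B_2)$. So they glue to a nowhere vanishing section of $\omega_{Y_2}(B_2+D_2)|_{D_2}$.
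\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Suppose that $R^{d-1}\pi_*\cO_Y(-B)$ is nonzero at a closed point $x$. Shrink $X$ so that it is affine and $K_X+\Delta\sim_\Q0$. Put $\Phi=\pi^{-1}(x)$, and let $\Phi'$ be the sum of the prime divisors contained in $\Phi$. These are exceptional, so $\Phi'\le B$.

By \eqref{eq:duality}, $H^1_\Phi(Y,\omega_Y(B))\neq0$. The sheaf $\omega_Y(B)$ is torsion-free, and its sections extend across subsets of codimension two. Therefore
\[
 H^1_\Phi(Y,\omega_Y(B))
 =H^0\bigl(Y,\mathcal H^1_\Phi(\omega_Y(B))\bigr)
 =\varinjlim_m H^0\bigl(Y,\omega_Y(B+m\Phi')/\omega_Y(B)\bigr).
\]
So Lemma~\ref{lem:model} applies. It gives $(Y_2,B_2,D_2)$ such that $D_2$ lies over $x$ and $Q=K_{Y_2}+B_2+D_2$ is trivial on $D_2$. Write $\pi_2=\pi\rho$. Let $H$ be given by Proposition~\ref{prop:extension}. Since $\pi_2$ is birational and $X$ is affine, $\cO_{Y_2}(-H)$ has a nonzero section. We may therefore assume that $H\le0$.

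Write $K_{Y_2}+\Delta_2=\pi_2^*(K_X+\Delta)$ and put
\[
 G:=B_2-\Delta_2+D_2\sim_\Q Q .
\]
Then $\pi_{2*}G=\pi_*B-\Delta\le0$. Let $\Gamma$ be a component of $D_2$. It has coefficient one in $B_2$ and, by log canonicity, at most one in $\Delta_2$. So its coefficient in $G$ is at least one.

Take $n>0$ divisible enough that $nG$ is integral and $nG\sim nQ$. Since $\pi_{2*}(H+nG)\le0$ and $X$ is normal, every global section of $\cO_{Y_2}(H+nG)$ is a regular function on $X$. Hence every member of $|H+nG|$ contains $\Gamma$ with multiplicity at least $n+\operatorname{mult}_\Gamma H$. This is positive for large $n$, which contradicts Proposition~\ref{prop:extension}.
\end{proof}

\subsection{Fourfolds}
\begin{proof}[Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:fibre}]
A normal affine $F$-pure variety is $F$-injective, and it carries a boundary $\Delta$ with $(X,\Delta)$ log canonical \cite[Theorems~4.3 and~4.4]{SS10}. So (a) is a special case of (b).

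In case (b), Frobenius is injective on $H^2_x(X,\cO_X)$ and $H^3_x(X,\cO_X)$; when $X$ is Cohen--Macaulay, both groups vanish. Theorem~\ref{thm:top} gives $R^3\pi_*\cO_Y(-E)=0$. Theorem~\ref{thm:low} then gives the vanishing in degrees one and two. The higher degrees vanish because the fibers of $\pi$ have dimension at most three.

The isomorphism in the corollary comes from the sequence $0\to\cO_Y(-E)\to\cO_Y\to\cO_E\to0$. The sheaves $R^i\pi_*\cO_Y$ do not depend on the resolution by \cite[Theorem~1]{CR11}.
\end{proof}

\section{Counterexamples}

\subsection{A log canonical fourfold in characteristic two}
We use a quotient by a vector field. See \cite{Pos25} for other pathological singularities obtained in this way. Let $p=2$, and on $\A^4=\Spec k[t_1,t_2,t_3,t_4]$ consider
\[
 \partial=t_1^2\frac{\partial}{\partial t_1}+t_2^4\frac{\partial}{\partial t_2}
 +t_3^4\frac{\partial}{\partial t_3}+t_4^4\frac{\partial}{\partial t_4}.
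\]
Then $\partial^2=0$. Let $X=\Spec(\ker\partial)$, and let $x$ be the image of the origin. The variety $X$ is normal. Over $U=X\setminus\{x\}$ the map $\A^4\to X$ is an $\alpha_2$-torsor. So $U$ is smooth, and over $U$ the map $\partial\colon\cO_{\A^4}\to\cO_X$ is surjective with kernel $\cO_X$.

The derivation is homogeneous for the weights $(3,1,1,1)$. The corresponding weighted blow-up of $X$ is the coarse space of a smooth stack with finite diagonalizable stabilizers. So $x\in X$ has a log resolution by \cite{Ber17}.

\begin{lemma}\label{lem:example-lc}
We have $K_X\sim0$, and $X$ is log canonical.
\end{lemma}
\begin{proof}
Put $\theta=dt_1\wedge\dots\wedge dt_4$. Let $\Tr\colon\omega_{\A^4}\to\omega_X$ be the trace, which is surjective over $U$. Its composite with the trace of $X\to\Spec k[t_1^2,\dots,t_4^2]$ is the Cartier operator.

Let $h\in k(\A^4)$. For every $r\in k(X)$, the form $r\,\partial(h)\theta=\partial(rh)\theta$ is exact, because the coefficients of $\partial$ are squares. So the Cartier operator kills it. Since the trace pairing is nondegenerate, $\Tr(\partial(h)\theta)=0$. The image and the kernel of $\partial$ on $k(\A^4)$ both equal $k(X)$. Therefore there is a rational form $\tau$ on $X$ with
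\[
 \Tr(h\theta)=\partial(h)\,\tau\qquad\text{for all } h\in k(\A^4).
\]
By surjectivity, $\tau$ generates $\omega_U$. Thus $K_X\sim0$.

Since $\partial(1/t_1)=1$, we have $\tau=\Tr(\theta/t_1)$. Let $\Gamma$ be a prime divisor over $X$, with local equation $u$ at its generic point. The form $\theta/t_1$ has at most a simple pole along every divisor over $\A^4$. So $u\theta/t_1$ is regular along the divisor lying over $\Gamma$, and its trace $u\tau$ is regular along $\Gamma$. Hence the discrepancy of $\Gamma$ is at least $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\pi\colon Y\to X$ be a log resolution, and use the notation of \S\ref{subsec:low}. By Lemma~\ref{lem:example-lc}, it remains to show that $H^1(Y,I)\ne0$.

Consider the equation $\partial g=t_2^2t_3^2$ in $k(\A^4)$. Two solutions differ by an element of $k(X)$. So
\[
 \beta:=d(g^2)\in\Omega^1_{k(X)}
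\]
does not depend on the solution. Locally on $U$ there are regular solutions, so $\beta\in H^0(U,\cB_1)$.

Both $t_3^2/t_2$ and $t_2^2/t_3$ are solutions, and their product is $t_2t_3$. So along each component of $E$, the square of at least one of them vanishes. Hence $\beta$ lies in $\widetilde\Omega$ at the generic points of $E$. As $\widetilde\Omega$ is locally free, $\beta\in H^0(Y,\widetilde\Omega)$. Lemma~\ref{lem:saturated} gives $\beta\in H^0(Y,\cB_1)$.

If $H^1(Y,I)=0$, then \eqref{eq:frob} gives $\beta=df$ for a regular function $f$ on $X$. So $g^2-f=r^2$ for some $r\in k(X)$. The function $h=g-r$ satisfies $h^2=f$, and is therefore a polynomial. But then
\[
 t_2^2t_3^2=\partial h\in(t_1^2,t_2^4,t_3^4,t_4^4),
\]
which is false.
\end{proof}

\subsection{The negativity lemma}
Two surface examples explain why our proof of Theorem~\ref{thm:top} uses more than the negativity lemma.

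\begin{remark}\label{rem:negativity}
The proof of \cite[Theorem~3.7]{Kaw26} removes components one at a time from an effective exceptional divisor $\sum n_iE_i$. Let $a_i$ be the log discrepancies, and let $r_i$ be the coefficients of a fixed effective anti-ample divisor. The proof selects an index $j$ maximizing $(n_j+a_j)/r_j$, and its induction needs $n_j\ge1$. This need not hold.

Blow up the origin of $\A^2$, then a general point of $E_1$, and then a general point of $E_2$. We get $(a_1,a_2,a_3)=(2,3,4)$. The divisor $10E_1+12E_2+13E_3$ has degrees $-8,-1,-1$ on the three curves, so it is anti-ample. For $(n_1,n_2,n_3)=(1,0,0)$ the ratios are $\frac3{10},\frac3{12},\frac4{13}$. The maximum is attained only at $j=3$, where $n_3=0$.

The same happens in \cite[Theorem~3.2]{BKR25}, with discrepancies in place of log discrepancies. The example concerns only this step of the proofs, and does not contradict either statement.
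\end{remark}

\begin{remark}
Proposition~\ref{prop:extension} fails if $D$ is only a $\Q$-divisor. Blow up the origin of $\A^2$, and then three points of the exceptional curve $S$. Let $G_1,G_2,G_3$ be the new curves and put $B=S+\sum G_j$. Then $K_Y+B\sim2S+3\sum G_j$ and $S^2=-4$. So $Q=K_Y+B+\frac14S$ has degree zero on $S$. But $Q$ is $\Q$-linearly equivalent to an effective exceptional divisor containing $S$. Thus, for any fixed $H$, the curve $S$ lies in the base locus of $|H+nQ|$ for all large $n$ divisible by four.
\end{remark}

\end{document}
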